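\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textsc{Proof:}\ }{\hfill$\square$\vskip1em}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cX}{\mathcal X}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}\newcommand{\Hom}{\operatorname{Hom}}

\title{The Shafarevich conjecture for Fano threefolds\\ of Picard rank at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}
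\begin{document}\maketitle

\begin{abstract}
The Shafarevich conjecture for a class of varieties says that only finitely many of them are defined over a given number field and have good reduction outside a given finite set of primes. Faltings proved it for curves of genus at least two, and Scholl for del Pezzo surfaces. Its study for Fano threefolds was begun by Javanpeykar and Loughran. It is known for twelve of the seventeen families of Picard rank one, and it is known to fail for some families.

In this paper we decide the conjecture for each of the 88 families of Fano threefolds of Picard rank at least two. It holds for 59 of them and fails for 29. In 28 families it already fails for isomorphism classes over $\Qb$. In the remaining one the failure comes from twists alone.

For the positive cases we first bound the number of twists with good reduction, and then recover the threefold from a curve with line bundles, from a K3 surface, or from its intermediate Jacobian. This covers the Verra threefolds and the double covers of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$. All the counterexamples are explicit.
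\end{abstract}

\section{Preliminaries on Fano threefolds and integral points}

We fix here the notation and state the known results that will be used. General references are \cite{IP,MM,CPS}.

The letter $K$ denotes a number field, $S$ a finite set of finite places of $K$, and $\cO_S$ the ring of $S$-integers. A \emph{Fano scheme} over a ring is a smooth projective scheme with geometrically connected fibres and relatively ample anticanonical bundle. Varieties are over $\Qb$ unless another field is named.

Fano threefolds form 105 deformation families. The 88 families of Picard rank $\rho\geq2$ were classified by Mori and Mukai. We write $\rho$-$n$ for the $n$-th family of rank $\rho$, numbered as in \cite{CPS}, and use the descriptions in the tables of \cite{MM}. We denote by $Q\subset\PP^4$ a smooth quadric, by $W\subset\PP^2\times\PP^2$ a smooth divisor of bidegree $(1,1)$, and by $V_d$ a del Pezzo threefold of degree $d$. Thus $V_7$ is the blow-up of $\PP^3$ at a point.

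\begin{definition}
The \emph{Shafarevich conjecture holds} for a family $\cF$ if, for all $K$ and $S$, there are only finitely many isomorphism classes of Fano schemes over $\cO_S$ whose geometric generic fibre is in $\cF$.
\end{definition}

For $\rho=1$, the conjecture was proved by Javanpeykar--Loughran \cite{JL,JLci} and Licht \cite{Licht} when the index is at least two or the genus is at most five. Ito, Kanemitsu, Takamatsu and Tanaka proved it in genus 7 \cite{IKTT7} and disproved it in genus 12 \cite{IKTT12}. For $\rho\geq2$, the earlier results that we know of are the counterexample of \cite{JL} in the family 2-19, finiteness for flag varieties \cite{JLflag}, and what follows for products from \cite{Scholl}. We treat all the families with $\rho\geq2$, and the answer is Theorem~\ref{main}. We do not consider $\rho=1$.

\paragraph{Contractions and automorphisms.}
The nef cone of a Fano variety $X$ is rational polyhedral, so $X$ has finitely many contractions. In particular, only finitely many isomorphism classes of pairs $(Y,C)$ have $X$ as their blow-up. In a smooth family of Fano varieties in characteristic zero the nef cone is locally constant \cite{Wis}.

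The 59 families for which the conjecture will be proved are of three kinds.
\begin{enumerate}
\item[(a)] The 40 families 2-27, 2-29 to 2-36, 3-15 to 3-31, 4-3 to 4-12, 5-1 to 5-3, and 6-1. Each has a single member up to isomorphism.
\item[(b)] The four families 7-1 to 10-1. Their members are the products of $\PP^1$ with a del Pezzo surface of degree at most four.
\item[(c)] The fifteen families of Table 1.
\end{enumerate}

\begin{center}\small
\begin{tabular}{|c|l|}
\hline
Family & Description\\
\hline\hline
2-4 & blow-up of $\PP^3$ in an intersection of two cubics\\
2-9 & blow-up of $\PP^3$ in a curve of degree 7 and genus 5, cut out by cubics\\
2-12 & blow-up of $\PP^3$ in a curve of degree 6 and genus 3, cut out by cubics\\
2-15 & blow-up of $\PP^3$ in an intersection of a quadric and a cubic\\
2-25 & blow-up of $\PP^3$ in an intersection of two quadrics\\
2-28 & blow-up of $\PP^3$ in a plane cubic\\
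3-3 & divisor of degree $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^2$\\
3-9 & blow-up of the Veronese cone in its vertex and a quartic of its base $\PP^2$\\
3-14 & blow-up of $\PP^3$ in a plane cubic and a point off the plane\\
4-1 & divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$\\
4-2 & blow-up of the cone over $\PP^1\times\PP^1$ in its vertex and a $(2,2)$ curve of its base\\
\hline
2-6 & divisor of degree $(2,2)$ in $\PP^2\times\PP^2$,\\
 & or double cover of $W$ branched in an anticanonical divisor\\
2-8 & double cover of $V_7$ branched in an anticanonical divisor\\
3-1 & double cover of $(\PP^1)^3$ branched in an anticanonical divisor\\
\hline
2-2 & double cover of $\PP^1\times\PP^2$ branched in a divisor of degree $(2,4)$\\
\hline
\end{tabular}

\medskip
{\bf Table 1.} The families of kind (c).
\end{center}

By \cite[Theorems 1.1, 1.2 and Table 1]{CPS}, the dimension of $\Aut(X)$ is constant on each of these 59 families. By the same results $\Aut(X)$ is finite for $X=V_1,\dots,V_4$ and for the members of 2-18.

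\paragraph{The Hilbert scheme.}
The classification of Fano threefolds is the same in positive characteristic \cite{Tanaka}. In particular they are bounded over $\Z$: there is an $m$ such that $\omega_X^{-m}$ is very ample and has no higher cohomology for every Fano threefold $X$ over every field.

Given $\cF$, put $n+1=h^0(\omega_X^{-m})$ for $X\in\cF$. Let $H$ be the locally closed subscheme of the Hilbert scheme of $\PP^n_\Z$ that parametrizes the Fano threefolds embedded by $|-mK_X|$ with the Hilbert polynomial of $\cF$. It is of finite type over $\Z$, and $G=\PGL_{n+1}$ acts on it. Over a principal ideal domain $R$, the corresponding Fano schemes are classified by $H(R)/G(R)$. The members of $\cF$ form a smooth, open and closed subscheme $H_\cF$ of $H_{\Qb}$.

\paragraph{Integral sets.}
Let $T$ be a variety. A subset $\Sigma\subset T(\Qb)$ is \emph{integral} if it consists of $\cO_S$-points of a model of $T$ of finite type over $\cO_S$, for some $K$ and $S$. Images of integral sets under morphisms are integral, and so are their intersections with closed subvarieties. If a smooth projective family over $T$ is given, its fibres over an integral set extend to smooth projective schemes over a single ring $\cO_S$. All of this follows by spreading out.

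For an affine flat group scheme $\mathcal A$ of finite type over $\cO_S$, the set $H^1(\cO_S,\mathcal A)$ is finite \cite[Proposition 5.1]{GMB}. Hence one enlargement of $K$ and $S$ trivializes all its elements. It follows that \emph{if $T'\to T$ is a torsor under a linear algebraic group, every integral subset of $T$ is the image of an integral subset of $T'$.} The group may be finite.

We will use the following theorems.
\begin{enumerate}
\item[(F1)] Over $\cO_S$ there are finitely many smooth projective curves of given genus $g\geq2$. Over a normal domain $R\subset\C$ of finite type over $\Z$ there are finitely many principally polarized abelian schemes of given dimension \cite{Fal83,Fal84}.
\item[(F2)] Integral subsets of a curve of genus $g\geq2$ are finite \cite{Fal83}. So are integral subsets of the complement of an ample divisor in an abelian variety \cite{Fal91}.
\item[(F3)] Over $K$ there are finitely many K3 surfaces whose second $\ell$-adic cohomology is unramified outside $S$ \cite{Tak}. This extends theorems of Andr\'e and She.
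\item[(F4)] Over $K$ there are finitely many del Pezzo surfaces that extend to Fano schemes over $\cO_S$ \cite{Scholl}.
\end{enumerate}

\section{Twists with good reduction}

The use of \cite{GMB} to control twists goes back to \cite{JLflag,JLci}. Our automorphism groups need not be reductive, and they may jump in small characteristics. A compactness argument takes care of those primes, so that the only hypothesis needed is in characteristic zero.

\begin{proposition}\label{twists}
Suppose that $\dim\Aut(X)$ is constant on $\cF$, and let $X_0\in\cF$. For all $K$ and $S$ there are only finitely many Fano schemes over $\cO_S$ with geometric generic fibre isomorphic to $X_0$.
\end{proposition}

\begin{proof}
We may assume that there is one. Its generic fibre gives a point of $H(K)$, with orbit $Z\subset H_K$. All orbits in $H_\cF$ have the same dimension, so $Z$ is closed. Let $\mathcal Z$ be its closure in $H_{\cO_S}$.

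The orbit map $G_K\to Z$ is a torsor under the stabilizer. Choose $S'\supset S$ such that $\cO_{S'}$ is principal and the orbit map extends to a torsor $G\to\mathcal Z$ over $\cO_{S'}$ under an affine flat group scheme $\mathcal A$. Each of the schemes to be counted gives a point of $\mathcal Z(\cO_{S'})$. The set $\mathcal Z(\cO_{S'})/G(\cO_{S'})$ injects into $H^1(\cO_{S'},\mathcal A)$. So our schemes fall into finitely many isomorphism classes over $\cO_{S'}$.

Let $v\in S'\smallsetminus S$, and let $\cO_v$ be the completed local ring. The set $\mathcal Z(\cO_v)$ is compact. The orbits of $G(\cO_v)$ in it are open, because the orbit maps over $K_v$ are smooth. So our schemes also fall into finitely many isomorphism classes over $\cO_v$.

Finally, fix one of the schemes, $\cX$, and let $A$ be the automorphism group of $\cX_K$. Consider the schemes $\cX'$ that are isomorphic to $\cX$ over $\cO_{S'}$ and over $\cO_v$ for all $v\in S'\smallsetminus S$. Comparing an isomorphism over $K$ with isomorphisms over the rings $\cO_v$ attaches to $\cX'$ an element of
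$$A(K)\,\big\backslash\, A(\A_K^S)\,\big/\prod_{v\notin S}\Aut(\cX_{\cO_v}),$$
where $\A_K^S$ is the ring of finite adeles outside $S$. This set is finite by \cite[Theorem 5.1]{Borel}. If two schemes give the same element, some isomorphism of their generic fibres extends over every $\cO_v$, and hence over $\cO_S$.
\end{proof}

\section{Finiteness over an algebraically closed field}

We say that $\cF$ is \emph{geometrically finite} if, for all $K$ and $S$, only finitely many members of $\cF$ are geometric generic fibres of Fano schemes over $\cO_S$. The families of kind (a) have this property trivially. In this section we prove it for the kinds (b) and (c).

After enlarging $S$, the Fano schemes over $\cO_S$ give an integral subset of $H_\cF$. The Picard groups of the fibres form a local system on $H_\cF$. Its monodromy is finite, since it permutes the primitive generators of the rays of the nef cone. We pass to a finite \'etale Galois cover on which it is trivial. For a nef class $L$, Kodaira vanishing shows that the complete linear systems $|L|$ form a Severi--Brauer scheme over the base. For any finite set of such classes we can trivialize these schemes by passing to a torsor under a product of groups $\PGL_r$. Integral sets lift at each step.

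We may therefore work in the following situation. There are a smooth connected variety $T$, a smooth family $(X_t)_{t\in T}$ of members of $\cF$, and an integral set $\Sigma\subset T$. The contractions of the $X_t$ are given by morphisms from the total space to products $\PP^r\times T$. In each description below, the relevant contraction is singled out by intersection numbers, which do not depend on $t$. Thus the blown-up curves, or the branch surfaces, form a smooth family over the whole of $T$. We must show that the $X_t$ with $t\in\Sigma$ fall into finitely many isomorphism classes.

\begin{proposition}\label{products}
The families of kind (b) are geometrically finite.
\end{proposition}

\begin{proof}
Contracting the factor $\PP^1$ gives a smooth family of del Pezzo surfaces over $T$. Apply (F4).
\end{proof}

\paragraph{Blow-ups of curves.}
In the first eleven rows of Table 1 the threefold is determined by a curve and some line bundles on it. The line bundles may have moduli, but in each case they are confined to a variety covered by (F2).

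\begin{proposition}\label{curves}
The families 2-4, 2-9, 2-12, 2-15, 2-25, 2-28, 3-3, 3-9, 3-14, 4-1 and 4-2 are geometrically finite.
\end{proposition}

\begin{proof}
Projecting away from a factor $\PP^1$ presents a member of 3-3 as the blow-up of $\PP^1\times\PP^2$ in a smooth intersection of two divisors of degree $(1,2)$. It presents a member of 4-1 as the blow-up of $(\PP^1)^3$ in a smooth intersection of two divisors of degree $(1,1,1)$. So in all cases we have a smooth family of curves $C_t$ of positive genus over $T$.

By (F1), applied to the jacobians when the genus is one, the $C_t$ with $t\in\Sigma$ fall into finitely many isomorphism classes. Each class is a closed condition on $t$. We replace $T$ by the corresponding reduced closed subvariety, and assume $C_t\simeq C$ for all $t$. After a finite \'etale cover the family of curves is constant, or the family of jacobians is constant if the genus is one. Let $J$ be the jacobian of $C$.

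In 2-15 and 3-9 the curve is canonically embedded. In 2-4 it is embedded by a complete linear system $|L|$ with $L^2\simeq\omega_C$, and there are finitely many such $L$. In 2-25, 2-28 and 3-14 it has genus one and is embedded by a complete linear system of given degree, which is unique up to translation. In these six cases $C$ determines $X_t$ up to finitely many choices.

In 2-9 let $L=\cO_C(1)$. The curve spans $\PP^3$, so $h^0(L)\geq4$. By Riemann--Roch, $L\simeq\omega_C(-p)$ for a unique $p\in C$, and $h^0(L)=4$. The point $p$ determines $X_t$ and gives a morphism $T\to C$. The image of $\Sigma$ is finite by (F2).

In 2-12 the bundle $L=\cO_C(1)$ has $h^0(L)=4$. If $L\simeq\omega_C(D)$ with $D$ effective of degree two, then $h^0(L(-D))=3$, which contradicts very ampleness. So $L\otimes\omega_C^{-1}$ gives a morphism from $T$ to the complement of the theta divisor in $\Pic^2(C)$. Again (F2) applies.

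In 3-3 the curve has genus three, $\omega_C=\cO_C(0,1)$, and $M=\cO_C(1,0)$ has degree four. The Koszul resolution shows that no form of degree $(1,1)$ vanishes on $C$, since $H^0(\cO(0,-1))=H^1(\cO(-1,-3))=0$. In particular $C\to\PP^2$ is the canonical map. If $M\simeq\omega_C$, the map to $\PP^1$ would be given by two linear forms on $\PP^2$, and a form of degree $(1,1)$ would vanish on $C$. If $M\simeq\omega_C(p-q)$ with $p\neq q$, then $p$ would be a base point of $M$. Hence $h^0(M)=2$, the bundle $M$ determines $X_t$, and $M\otimes\omega_C^{-1}$ lies outside the surface $C-C\subset J$. This surface is ample, as its class is a positive multiple of the theta class. We conclude by (F2).

In 4-2 and 4-1 the curve has genus one. It is embedded in $(\PP^1)^r$, with $r=2$ and $r=3$ respectively, by line bundles $M_1,\dots,M_r$ of degree two. They are pairwise non-isomorphic. This is clear for $r=2$. For $r=3$ the Koszul resolution shows that no form of degree $(1,1,0)$ vanishes on $C$, and likewise for the other two pairs of factors. The differences $M_i\otimes M_1^{-1}$, for $i>1$, determine the embedding up to translation on $C$, and so determine $X_t$. They give morphisms $T\to J\smallsetminus\{0\}$, and (F2) applies.
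\end{proof}

\paragraph{Threefolds attached to K3 surfaces.}
We begin with a geometric lemma.

\begin{lemma}\label{embeddings}
Let $Y$ be $(\PP^1)^3$, $V_7$ or $W$. A given K3 surface is isomorphic to only finitely many members of $|-K_Y|$, up to automorphisms of $Y$.
\end{lemma}

\begin{proof}
Embed $Y$ in $(\PP^1)^3$, $\PP^3\times\PP^2$ or $\PP^2\times\PP^2$ respectively. Let $L_i$ be the hyperplane classes of the factors, so that $-K_Y=2\sum L_i$. Let $B\in|-K_Y|$ be smooth.

The bundle $L_i^{-1}$ has no cohomology. By Serre duality the restriction $H^0(Y,L_i)\to H^0(B,L_i)$ is bijective. Moreover $Y$ is the common zero locus of the multilinear forms that vanish on $B$. So the pair $(Y,B)$ is determined by $B$ and the classes $L_i|_B$.

These classes have fixed intersection numbers and an ample sum. On a K3 surface there are finitely many nef classes of given positive square up to automorphism \cite{Sterk}. Once the sum is fixed, the Hodge index theorem leaves finitely many choices for each $L_i|_B$.
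\end{proof}

A divisor of degree $(2,2)$ in $\PP^2\times\PP^2$ comes with no branch surface, so we use the double plane branched along the discriminant of one of its conic bundles. This curve may acquire nodes at arbitrarily large primes. The next lemma shows that they cause no ramification.

\begin{lemma}\label{doubleplane}
Let $R$ be a strictly henselian discrete valuation ring with algebraically closed residue field, in which $2\ell$ is invertible. Let $\cX\to\PP^2_R$ be a flat conic bundle with $\cX$ smooth over $R$. Suppose that its discriminant is defined by a sextic form $\delta$ that is nonzero modulo the maximal ideal. Then the minimal resolution of the generic fibre of $\mathcal Y:w^2=\delta$ is a K3 surface with unramified $\ell$-adic cohomology.
\end{lemma}

\begin{proof}
On both fibres the discriminant is a nodal curve, and its nodes are the points where the conic has rank one \cite[Proposition 1.2]{Beau}. So the resolution is a K3 surface, and $\mathcal Y$ is smooth over $R$ away from those points.

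Take such a point on the special fibre. On an \'etale neighbourhood $U$ of it, the conic bundle has an equation
$$z^2+ax^2+2bxy+cy^2=0.$$
After extracting the square root of a unit, $\mathcal Y_U$ is given by $w^2=b^2-ac$. Consider
$$Z=\{ax^2+2bxy+cy^2=0\}\subset U\times\PP^1.$$
This is the fixed scheme of the involution $z\mapsto-z$ of $\cX_U$. Since $2$ is invertible, $Z$ is smooth over $R$. The function $w=ax/y+b=-b-cy/x$ defines a proper map $Z\to\mathcal Y_U$. It is an isomorphism outside $a=b=c=0$, and has fibre $\PP^1$ over that locus. On the generic fibre it is therefore the minimal resolution.

Remove from $\mathcal Y$ the finitely many singular points of the special fibre, and blow up the nodes of the generic fibre. The result agrees with each $Z$ away from the removed points, so the pieces glue. We obtain a smooth proper algebraic space over $R$ whose generic fibre is the K3 surface. The lemma follows from smooth and proper base change.
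\end{proof}

\begin{proposition}\label{kthree}
The families 2-6, 2-8 and 3-1 are geometrically finite.
\end{proposition}

\begin{proof}
For 2-8 and 3-1 the branch divisors form a smooth family of K3 surfaces over $T$. Apply (F3) and Lemma~\ref{embeddings}.

Both types of members of 2-6 are conic bundles over $\PP^2$ with sextic discriminant. Spread out the conic bundle over $\PP^2\times T$. We may assume that $\cO_S$ is principal and that $2\ell$ is invertible in it. For $t\in\Sigma$, define the discriminant $\Delta_t$ by a form with coprime coefficients in $\cO_S$. Lemma~\ref{doubleplane} then applies at every place outside $S$. By (F3) the resolved double planes fall into finitely many isomorphism classes. By \cite{Sterk}, so do the plane curves $\Delta_t$.

If $X_t$ is a double cover of $W$, its branch surface is the surface $Z$ of the previous proof, which in this case is defined globally. It is thus the resolved double plane, and Lemma~\ref{embeddings} leaves finitely many $X_t$.

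Otherwise $X_t$ is given by a symmetric $3\times3$ matrix $M$ of quadratic forms, whose determinant defines $\Delta=\Delta_t$. We show, by the classical argument for determinantal curves \cite{BeauDet}, that $\Delta$ determines $M$ up to congruence and finitely many choices. The cokernel $\mathcal G$ of $M:\cO(-2)^3\to\cO^3$ is a torsion-free sheaf of rank one on the nodal curve $\Delta$. Hence $\mathcal G=\nu_*N$ for a line bundle $N$ on a partial normalization $\nu:\Delta'\to\Delta$. The symmetry of $M$ gives $\mathcal G\simeq\mathcal Hom(\mathcal G,\omega_\Delta(1))$, that is, $N^2\simeq\omega_{\Delta'}(1)$. There are finitely many such pairs $(\Delta',N)$.

If $M$ and $M'$ have isomorphic cokernels, they differ by constant invertible matrices on the two sides. After a congruence, $M'=MA$. Symmetry gives $MA=A^{\mathsf T}M$. If $P$ is a polynomial in $A$ with $P^2=A$, then $M'=P^{\mathsf T}MP$.
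\end{proof}

\paragraph{The family 2-2.}
For this family we follow the strategy of \cite{JL,JLci}, which combines (F1) with an infinitesimal Torelli theorem. We need that theorem for every smooth member, and we prove it by the cohomological method of Green and Flenner \cite{Green,Flenner}.

\begin{lemma}\label{torelli}
Let $Y=\PP^1\times\PP^2$, let $B\in|\cO(2,4)|$ be smooth, and let $X$ be the double cover of $Y$ branched in $B$. The differential of the period map
$$H^1(Y,T_Y(-\log B))\longrightarrow\Hom(H^{2,1}(X),H^{1,2}(X))$$
is injective.
\end{lemma}

\begin{proof}
Put $M=T_Y(-\log B)$, and let $L$ be the class $(1,2)$. Then $\det M=\cO(-K_Y-B)$. Since $H^3(Y)=0$, the Hodge decomposition of a double cover \cite{EV} gives
$$\begin{aligned}
H^{2,1}(X)&=H^1(\Omega_Y^2(\log B)(-L))=H^1(M(K_Y+B-L)),\\
H^{1,2}(X)&=H^2(\Omega_Y^1(\log B)(-L))=H^2({\textstyle\bigwedge^2}M(K_Y+B-L)).
\end{aligned}$$
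Under these identifications, $\xi\in H^1(M)$ acts by the wedge product, up to sign.

Let $\mathcal D$ be the bundle of differential operators of order at most one on $\cO(B)$. It is an extension of $T_Y$ by $\cO_Y$. Applying operators to the equation of $B$ gives an exact sequence $0\to M\to\mathcal D\to\cO(B)\to0$. Let $e\in H^1(M(-B))$ be its class.

Suppose that $\xi$ acts as zero. Let $f,g$ be sections of $\cO(K_Y+2B-L)=\cO(1,3)$. Then $fe\in H^{2,1}(X)$, so $\xi\wedge fe=0$. Wedging with $ge$ gives
$$fg\cdot(\xi\wedge e\wedge e)=0\quad\text{in }H^3(K_Y).$$
The class $\xi\wedge e\wedge e$ lies in $H^3(-K_Y-3B)$. This space is dual to $H^0(\cO(2,6))$, which is spanned by the products $fg$. Hence $\xi\wedge e\wedge e=0$.

For $k=1,2$, the wedge product with $e$ on $H^k(\bigwedge^kM((1-k)B))$ is, up to sign, a connecting map of
$$0\to{\textstyle\bigwedge^{k+1}}M(-kB)\to{\textstyle\bigwedge^{k+1}}\mathcal D(-kB)\to{\textstyle\bigwedge^{k}}M((1-k)B)\to0 .$$
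It is injective if $H^k(\bigwedge^{k+1}\mathcal D(-kB))=0$. By Serre duality it is enough that
$$H^2(\Omega_Y^j(0,1))=0\quad(j=1,2),\qquad H^1(\Omega_Y^j(2,5))=0\quad(j=2,3).$$
These follow from the K\"unneth formula, because $\Omega^b_{\PP^r}(a)$ has no higher cohomology for $a>0$ and sheaves on $\PP^1$ have no $H^2$. So $\xi=0$.
\end{proof}

\begin{proposition}\label{twotwo}
The family 2-2 is geometrically finite.
\end{proposition}

\begin{proof}
The intermediate Jacobians form a principally polarized abelian scheme over $T_\C$, which is algebraic by Borel's theorem \cite{BorelAlg}. Spread it out over a model of $T$ defined over a normal domain $R\subset\C$ of finite type over $\Z$. We can choose them so that $\Sigma$ consists of $R$-points. By (F1), the set $\Sigma$ lies in finitely many fibres of the period map.

Divide such a fibre into finitely many smooth connected strata. By Lemma~\ref{torelli}, the branch surface has zero Kodaira--Spencer class along each stratum. The orbits of $\Aut(Y)$ on smooth members of $|\cO(2,4)|$ have constant dimension, so each stratum maps into one orbit.
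\end{proof}

\section{Construction of infinitely many threefolds}

The counterexample of \cite{JL} is a family of Fano threefolds parametrized by an abelian surface. The same principle works over $\A^1$ and $\Gm$, and these bases give most of our examples.

Let $T$ be $\A^1$, $\Gm$ or an abelian variety of positive dimension. We call a smooth family of Fano threefolds over $T$ a \emph{moving family} if each isomorphism class occurs for only finitely many $t$. When $T$ is a curve it suffices that infinitely many classes occur, since each class is a constructible condition. For a family of blow-ups it suffices to check the condition for the pairs $(Y_t,C_t)$.

\begin{lemma}\label{moving}
If $\cF$ contains a moving family, then $\cF$ is not geometrically finite.
\end{lemma}

\begin{proof}
Spread the family out to a Fano scheme over a model of the group $T$ over some $\cO_S$. After enlarging $K$ and $S$, this model has an $\cO_S$-point of infinite order. Take the fibres over its multiples.
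\end{proof}

\paragraph{Moving the centre.}
Here the threefold that is blown up stays fixed.

\begin{proposition}\label{centre}
Each of 2-1, 2-3, 2-5, 2-10, 2-11, 2-14, 2-16, 2-19, 2-20, 3-4, 3-6 and 3-11 contains a moving family.
\end{proposition}

\begin{proof}
The members of 2-1, 2-3, 2-5, 2-10 and 2-14 are the blow-ups of $V_1,\dots,V_5$ in a smooth intersection of two members of $|-\frac12K_{V_d}|$. The groups $\Aut(V_d)$ are finite for $d\leq4$, so there it is enough that the centre moves.

\emph{Families 2-1, 2-3, 2-5 and 2-11.} Let $g$ be a Fermat polynomial of degree $k=6$, $4$ or $3$ on $\PP(1,2,3)$, $\PP(1,1,2)$ or $\PP^2$ respectively. Let $x$ be one of its variables of weight one. With two new variables $u,v$ of weight one, the equation
$$g+u^{k-1}v+v^k=0$$
defines a smooth $V_1$, $V_2$ or $V_3$. For every $t\in\A^1$, the curve $v=0$, $u=tx$ is isomorphic to the smooth curve $g=0$. This settles the first three families. When $k=3$ the section $v=0$ is a cone, whose lines are parametrized by an elliptic curve. Blowing them up gives a moving family in 2-11.

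\emph{Families 2-10, 2-16 and 2-19.} Let $V_4\subset\PP^5$ be defined by
$$q_1=x_0x_1-x_2x_3+x_4x_5,\qquad q_2=x_2^2+x_3^2+x_4^2+x_5(x_0+x_1).$$
The determinant of $\lambda q_1+q_2$ is a nonzero multiple of $\lambda(\lambda^2-4)(\lambda^3+4)$, so $V_4$ is smooth. The surface $x_5=0$ on it has isolated singularities, and $\Gm$ acts on this surface by $(x_0,x_1)\mapsto(tx_0,t^{-1}x_1)$. The translates of a general hyperplane section of the surface give a moving family in 2-10. The smooth conics
$$x_5=0,\quad x_0=tx_2,\quad x_1=t^{-1}x_3,\quad x_2^2+x_3^2+x_4^2=0$$
give one in 2-16. The lines on $V_4$ are parametrized by an abelian surface and give one in 2-19. This last example is the one in \cite{JL}.

\emph{Families 2-14 and 2-20.} We use the model of $V_5\subset\PP^6$ in \cite[Section 2.2]{IKTT12}, defined by
$$\begin{gathered}
a_0a_4-a_1a_3+a_2^2,\qquad a_0a_5-a_1a_4+a_2a_3,\qquad a_0a_6-a_2a_4+a_3^2,\\
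a_1a_6-a_2a_5+a_3a_4,\qquad a_2a_6-a_3a_5+a_4^2.
\end{gathered}$$
The complement of the open orbit of $\Aut(V_5)=\PGL_2$ is the divisor $D$ with equation $5a_2a_4-4a_1a_5+27a_0a_6=0$. The threefold contains the surface
$$(1:0:x:y:-x^2:-xy:-x^3-y^2),$$
on which $D$ is given by $32x^3+27y^2=0$.

For each $t\in\A^1$, the closure of $y=x+t$ is a twisted cubic. The divisor $D$ cuts on it three times the point at infinity and the roots of $32x^3+27(x+t)^2$. Exactly two roots come together at $t=0$, so the cross-ratio of the four points is not constant. This gives a moving family in 2-20.

Next let $E$ be the curve $\eta^2+x^3=1$, and put $y=\eta-t$. This embeds $E$ as an elliptic normal quintic. By degree, it is the section of $V_5$ by $a_1=0$ and $a_6=2ta_3+(t^2-1)a_0$. The divisor $D$ cuts on it four times the origin and the zeros of $5\eta^2+54t\eta-27t^2-32$. These zeros determine $t$, and $E$ has finitely many automorphisms that fix the origin. This gives a moving family in 2-14.

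\emph{Family 3-4.} Its members are the blow-ups of a member $Y$ of 2-18 in a smooth fibre of $Y\to\PP^2$. Take $Y$ with smooth discriminant quartic. A bitangent line meets the quartic in at most two points. The fibres over the rest of the line give a moving family over $\Gm$, since $\Aut(Y)$ is finite.

\emph{Families 3-6 and 3-11.} Fix an elliptic quartic $E\subset\PP^3$. Its stabilizer in $\PGL_4$ is finite. Choose a plane that meets $E$ at a single point. In it take a pencil of lines centred at another point, and omit the line that meets $E$. Blowing up $E$ and one of the remaining lines gives a moving family over $\A^1$ in 3-6. Blowing up a point of $E$ and then the strict transform of $E$ gives a moving family over $E$ in 3-11.
\end{proof}

\paragraph{Moving the ambient threefold.}
Now we fix a curve and vary the quadric $Q$, or the divisor $W$, that contains it. The point is to keep the determinant invertible along the whole base.

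\begin{proposition}\label{ambient}
Each of 2-7, 2-13, 2-17, 2-21, 2-23, 3-7, 3-10 and 3-13 contains a moving family.
\end{proposition}

\begin{proof}
\emph{Families 2-7 and 2-23.} On $\PP^4$ put $q_k=\sum_{i+j=k}x_ix_j$. The matrix of $q_4+tq_5$ is triangular with respect to the antidiagonal, so it defines a smooth quadric $Q_t$ for all $t\in\A^1$. The only singular member of the pencil is $q_5$, of rank four. Hence the surface $q_4=q_5=0$ has at most one singular point. Let $C$ be its section by a general quadric or by a general hyperplane. The blow-up of $Q_t$ in $C$ lies in 2-7 or in 2-23 respectively. The curve $C$ has a finite stabilizer in the projective group of its linear span, and the $Q_t$ have distinct restrictions to that span. So these families move.

\emph{Families 2-13 and 2-17.} Embed the curve $y^2=x^5+1$ by $(1:x:x^2:x^3:y)$. Its image has genus two and degree six, and lies on the smooth quadrics
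$$x_4^2=x_2x_3+x_0^2+t(x_1^2-x_0x_2),\qquad t\in\Gm.$$
Embed the curve $y^2=x^3+1$ by $(1:x:y:x^2:xy)$. Its image has genus one and degree five, and lies on the smooth quadrics
$$x_2x_4-x_3^2-x_0x_1+t(x_1x_4-x_2x_3)=0,\qquad t\in\A^1.$$
Both curves are cut out by quadrics and have finite stabilizers in $\PGL_5$. The blow-ups are moving families in 2-13 and 2-17.

\emph{Family 2-21.} The rational normal quartic $x_i=s^i$ lies on the quadric
$$q_t=(x_0x_3-x_1x_2)+(x_2x_4-x_3^2)+t(x_0x_4-x_2^2),$$
whose determinant is a nonzero multiple of $t^2$. In the six-dimensional space of quadrics through the curve, the coefficients of the Hessian of a binary quartic,
$$x_0x_2-x_1^2,\quad x_0x_3-x_1x_2,\quad x_0x_4+2x_1x_3-3x_2^2,\quad x_1x_4-x_2x_3,\quad x_2x_4-x_3^2,$$
span an $\mathrm{SL}_2$-stable hyperplane $\lambda=0$. The function $\det/\lambda^5$ is an invariant of the pair formed by the quadric and the curve. On $q_t$ it is a nonzero multiple of $t^{-3}$. So we have a moving family over $\Gm$.

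\emph{Family 3-10.} Put $l=x_2+x_3$ and $l'=(t^2-t)x_2+(t^2+t)x_3$, and let $Q_t$ be given by
$$x_0x_1+x_2x_3+x_4^2+x_0l+x_1l'=(x_0+l')(x_1+l)+x_4^2+(x_2x_3-ll').$$
The last binary form has discriminant $(1-2t^2)^2-4(t^4-t^2)=1$. So $Q_t$ is smooth for all $t\in\A^1$. The planes $x_0=x_1=0$ and $x_2=x_3=0$ cut two disjoint smooth conics on it, and we blow them up. The polar hyperplane of the common point of the planes is $x_4=0$. It meets them in the projectivizations of two nondegenerate subspaces of dimension two. The composite of the two orthogonal projections between these subspaces has trace $4t^2$. This is a nonconstant invariant.

\emph{Family 3-7.} Let $C\subset\PP^2\times\PP^2$ be the base curve of a general net of divisors of degree $(1,1)$. Both projections embed it as a plane cubic, so its stabilizer is finite. The singular members of the net form a cubic curve. A general tangent line to this cubic meets it in two points. The rest of that line is a family over $\Gm$ of threefolds $W$ containing $C$, and we blow up $C$.

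\emph{Family 3-13.} The bilinear form
$$B_t=x_0y_2-x_1y_1+(x_0y_1-x_1y_0)+t(x_1y_2-x_2y_1)$$
has determinant $t$, so it defines a smooth $W_t$ for $t\in\Gm$. We blow up the curve $C=\{(x,x):x_0x_2=x_1^2\}$, which lies on $W_t$. An automorphism of $\PP^2\times\PP^2$ that preserves $C$ is diagonal, up to exchanging the factors. Hence $\det B_t/\det(B_t+B_t^{\mathsf T})$ is an invariant of $(W_t,C)$. It is a nonzero multiple of $t$.
\end{proof}

\paragraph{Graphs of rational functions.}
Five families are built from a map $\varphi:\PP^1\to\PP^1$ of degree $d$, and one example serves for all of them.

\begin{proposition}\label{graphs}
Each of 2-22, 3-5, 3-8, 3-12 and 4-13 contains a moving family.
\end{proposition}

\begin{proof}
Let $\nu:\PP^1\to\PP^2$ parametrize a conic. For every $\varphi$ of the indicated degree, the blow-up in Table 2 is a member of the indicated family. For 2-22 and 3-8 we use the second blow-down listed in \cite{MM}. In each row the ambient space and the centre determine $\varphi$, up to automorphisms of its source and target.

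\begin{center}\small
\begin{tabular}{|c|c|c|l|}
\hline
Family & $d$ & Ambient space & Centre\\
\hline\hline
2-22 & 3 & $\PP^3$ & the graph of $\varphi$ on a smooth quadric\\
3-5 & 5 & $\PP^1\times\PP^2$ & the curve $(\varphi(x),\nu(x))$\\
3-8 & 4 & $\PP^1\times\PP^2$ & the curve $(\varphi(x),\nu(x))$\\
3-12 & 3 & $\PP^3$ & a twisted cubic, and the line from which\\
 & & & projection induces $\varphi$ on it\\
4-13 & 3 & $(\PP^1)^3$ & the curve $(x,x,\varphi(x))$\\
\hline
\end{tabular}

\medskip
{\bf Table 2.} Threefolds attached to a rational function.
\end{center}

The map $\varphi_t(x)=x^{d-1}+tx+1/x$ has degree $d$ for all $t\in\A^1$. Its critical points are $\infty$ and the roots of $(d-1)x^d+tx^2-1$. This polynomial is never a $d$-th power, so there are always at least three distinct critical points. Hence the ramification divisors have finite stabilizers in $\PGL_2$, and none lies in the boundary of the orbit of another. The polynomial has simple roots for $t=0$ and a multiple root for some $t$. So the ramification divisors are not all in one orbit, and therefore they meet infinitely many orbits.
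\end{proof}

\paragraph{Fibrations in conics and quadrics.}
A family of quadrics over $\PP^1$ whose determinant has only simple zeros has a smooth total space. In two of the next three examples we translate these zeros along $\A^1$ and keep the rest of the structure in place.

\begin{proposition}\label{fibrations}
Each of 2-18, 2-24 and 3-2 contains a moving family.
\end{proposition}

\begin{proof}
\emph{Family 2-24.} Consider the divisor in $\PP^2\times\PP^2$ given by
$$x_0(y_0y_2-y_1^2)+x_1y_0y_1+x_2(y_0^2+ty_1^2+y_2^2)=0 .$$
It is smooth for all $t\in\A^1$, because the three conics have no common point. The discriminant of its conic bundle is the cubic $x_1^2x_2=(tx_2-x_0)(4x_2^2-x_0^2)$, whose $j$-invariant is not constant.

\emph{Family 2-18.} Its members are the double covers of $\PP^1\times\PP^2$ branched in a smooth divisor $B$ of degree $(2,2)$. The two contractions recover the covering. With an affine coordinate $s$ on $\PP^1$, let $B$ be
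$$ax^2+2bxy+cy^2+2z(x+s^2y)=0,$$
where $a,b,c$ are polynomials in $s$ of degree at most two. The determinant is $-(as^4-2bs^2+c)$. Choose $a,b,c$, with coefficients polynomial in $t$, so that
$$as^4-2bs^2+c=(s+t)^6-1.$$
Then $B$ is smooth for all $t\in\A^1$.

The conics of $B\to\PP^1$ have finitely many common points, and one of them is $(0:0:1)$. Their tangent lines at this point define the map $s\mapsto s^2$, which is ramified at $0$ and $\infty$. So the threefold determines, up to finitely many choices, the six zeros of the determinant together with the pair $\{0,\infty\}$. After a translation these are the sixth roots of unity and the pair $\{t,\infty\}$. Hence the family moves.

\emph{Family 3-2.} Its members are the smooth divisors in $|\mathcal L^2\otimes\cO(2,3)|$ on $\PP(\cO\oplus\cO(-1,-1)^2)$ over $\PP^1\times\PP^1$ that meet the member of $|\mathcal L|$ in an irreducible surface. Here $\mathcal L$ is the tautological bundle.

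Let $Y\to\PP^1$ be the quadric surface bundle
$$sv_0^2+v_1^2+2v_0w_0+2s^2v_1w_1+2aw_0w_1+bw_1^2=0,$$
where the coefficients of $v_iv_j$, $v_iw_j$ and $w_iw_j$ are read as binary forms of degrees $1$, $2$ and $3$. Its determinant is $-(sa^2-s^4+b)$, read as a form of degree eight. There are a monic cubic $a$ and a polynomial $b$ of degree at most three, with coefficients polynomial in $t$, such that
$$sa^2-s^4+b=(s+t)^7-1 .$$
Indeed, the coefficients of $s^6,s^5,s^4$ determine $a$, and the remaining ones determine $b$. The determinant then has eight simple zeros, one of them at $\infty$. So $Y$ is smooth for all $t\in\A^1$.

The equations $w_0=w_1=0$ cut on $Y$ the smooth irreducible curve $C:sv_0^2+v_1^2=0$. The blow-up of $Y$ in $C$ is obtained by substituting $w_i=ux_i$, with $(x_0:x_1)\in\PP^1$. This gives a smooth member of $|\mathcal L^2\otimes\cO(2,3)|$ that meets $u=0$ in $\PP^1\times C$. It therefore lies in 3-2. The curve $C$ is a double cover of $\PP^1$ branched at $0$ and $\infty$. As in the previous case, the position of these two points relative to the eight singular fibres varies with $t$.
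\end{proof}

\paragraph{A failure caused by twists.}
The family 2-26 consists of the blow-ups of $V_5$ in a line. The group $\PGL_2$ has two orbits on lines, so this family has two members and is geometrically finite. Their automorphism groups have different dimensions, and the conclusion of Proposition~\ref{twists} fails. A similar phenomenon in genus 12 was found in \cite{IKTT12}.

\begin{proposition}\label{lines}
There are infinitely many Fano schemes over $\Z$ with generic fibre in 2-26, and their generic fibres can be taken pairwise non-isomorphic over $\Q$.
\end{proposition}

\begin{proof}
The equations in the proof of Proposition~\ref{centre} define a smooth $V_5$ over $\Z$. Over $\Q$ its scheme of lines is $\PP(\mathfrak{sl}_2)$, with the adjoint action of $\PGL_2$ \cite[Section 2.2]{IKTT12}. For a squarefree integer $n$, let $\ell_n$ be the line that corresponds to $\left(\begin{smallmatrix}0&1\\ n&0\end{smallmatrix}\right)$. Its closure is a line over $\Z$, and blowing it up gives a Fano scheme $\cX_n$ over $\Z$.

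The identity component of the automorphism group of $\cX_{n,\Q}$ is that of the stabilizer of $\ell_n$. It is a one-dimensional torus with splitting field $\Q(\sqrt n)$. So $\cX_{n,\Q}$ determines $n$.
\end{proof}

\section{Classification}

We now put the results together.

\begin{theorem}\label{main}
Let $\cF$ be one of the 88 families of Fano threefolds of Picard rank at least two.
\begin{enumerate}
\item The Shafarevich conjecture holds for $\cF$ if and only if $\cF$ is one of the 59 families in the middle column of Table 3.
\item For each of the other 29 families there are $K$ and $S$, and infinitely many Fano schemes over $\cO_S$, whose generic fibres lie in $\cF$ and are pairwise non-isomorphic over $K$.
\item These generic fibres can be chosen pairwise non-isomorphic over $\Qb$ for all of the 29 families except 2-26.
\end{enumerate}
\end{theorem}

\begin{center}\small
\begin{tabular}{|c|l|l|}
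\hline
$\rho$ & The conjecture holds for $\rho$-$n$ & The conjecture fails for $\rho$-$n$\\
\hline\hline
2 & 2, 4, 6, 8, 9, 12, 15, 25, 27--36 & 1, 3, 5, 7, 10, 11, 13, 14, 16--24, 26\\
\hline
3 & 1, 3, 9, 14--31 & 2, 4--8, 10--13\\
\hline
4 & 1--12 & 13\\
\hline
$\geq5$ & all eight families & none\\
\hline
\end{tabular}

\medskip
{\bf Table 3.} The Shafarevich conjecture in Picard rank at least two.
\end{center}

\begin{proof}
The middle column consists of the families of kinds (a), (b) and (c). Those of kind (a) have one member. The others are geometrically finite by Propositions~\ref{products}, \ref{curves}, \ref{kthree} and \ref{twotwo}. The dimension of the automorphism group is constant on each of them, so Proposition~\ref{twists} gives the conjecture.

Propositions~\ref{centre}, \ref{ambient}, \ref{graphs} and \ref{fibrations} give moving families in $12+8+5+3=28$ families of the last column, and Lemma~\ref{moving} applies to them. The remaining family is 2-26. It has only two members over $\Qb$, and Proposition~\ref{lines} applies to it.
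\end{proof}

In particular, the answer is the same whether one counts integral models or their generic fibres.

\begin{corollary}
For a family $\cF$ of Fano threefolds of Picard rank at least two, the following are equivalent.
\begin{enumerate}
\item For all $K$ and $S$, there are finitely many Fano schemes over $\cO_S$ with geometric generic fibre in $\cF$.
\item For all $K$ and $S$, their generic fibres fall into finitely many isomorphism classes over $K$.
\item The family $\cF$ is not 2-26, and every smooth family of members of $\cF$ over $\Gm$, or over an abelian variety, has only finitely many isomorphism classes of fibres.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two conditions are equivalent by Theorem~\ref{main}. If they fail and $\cF$ is not 2-26, then $\cF$ contains a moving family. We restrict it to $\Gm$ if its base is $\A^1$, and the third condition fails.

Suppose that the first two conditions hold. Then $\cF$ is not 2-26, and the orbits in $H_\cF$ are closed. Both $\Gm$ and every abelian variety over $\Qb$ contain a Zariski dense finitely generated subgroup, and such a subgroup is an integral set. The fibres over it fall into finitely many isomorphism classes. Each class is a closed condition on the base, so these classes account for all the fibres.
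\end{proof}

\end{document}
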